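\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Eb}{\boldsymbol{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}

\begin{document}

\title[Deformed integrals of motion via wall crossing]
{Commutativity of deformed integrals of motion\\ via wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feigin, Jimbo, Mukhin, and
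Vilkoviskiy that the integrals of motion of the algebra $\cK$, and hence
of the associated deformed $\cW$ algebras of types
$\mathsf{B},\mathsf{C},\mathsf{D}$, commute. The commutator is a sum of
integrals over tori. When a torus crosses a pole, this sum jumps by an
integral of a sum of the same kind in two fewer variables, and the
theorem follows by induction.
\end{abstract}

\keywords{Quantum toroidal algebra; $W$ algebra; integrals of motion;
wheel conditions.}

\maketitle

\section{Introduction}

The local integrals of motion (IM) of conformal field theory \cite{BLZ}
are hard to write down, but their $q$-deformations are given by closed
formulas. The $n$-th deformed IM is an $n$-fold integral $\bI_n$ of a
product of currents against the elliptic kernel of \cite{R}, \cite{FO}.
The difficulty is to see why these integrals commute.

\medskip

In type $\mathsf{A}$ the integrals were found in \cite{FKSW}. Their
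commutativity was established by computation in \cite{FKSW}, \cite{KS},
and was explained in \cite{FJM1} by transfer matrices of the quantum
toroidal $\mathfrak{gl}_1$ algebra.

For types $\mathsf{B},\mathsf{C},\mathsf{D}$, Feigin, Jimbo, Mukhin, and
Vilkoviskiy \cite{FJMV} introduced an algebra $\cK$ with parameters
$q_1,q_2,q_3$ and a central element $C$. They proved that the $\bI_n$
commute when the elliptic nome $\mu$ satisfies $C^2=\mu q_2$, see
Theorem \ref{main} below. The theorem was extended to higher rank in
\cite{FJM2}, again by a direct check, and it is quoted in the recent
work \cite{JK} on non-local IM of type $\mathsf{D}$. We are not aware of
other proofs.

The proof in \cite{FJMV} first derives three families of zero conditions
by re-expanding the Serre relation and comparing all the delta function
terms. It then moves the contours in $\bI_m\bI_n$ and in $\bI_n\bI_m$,
and computes the resulting multiple residues, which are indexed by the
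numbers of poles of two kinds. The two lists of residues are matched by
shifts of the integration variables, and one has to verify that these
shifts meet no poles. A theta function identity finishes the argument.

\medskip

We avoid the multiple residues and the shifts altogether. Let $N=m+n$,
and give each of the variables $z_1,\dots,z_N$ its own inner circle and
its own outer circle. Let $J_m$ be the sum of the integrals obtained by
placing $m$ of the variables on their outer circles and the others on
their inner circles, in all possible ways. When the outer circles are
far away, $J_m-J_n$ is a non-zero multiple of $[\bI_m,\bI_n]$. When they
coincide with the inner circles, $J_m-J_n=0$ by the theta function
identity. In between, the poles are crossed one at a time, and each jump
of $J_m-J_n$ is an integral of a difference $J_{m-1}-J_{n-1}$ in $N-2$
variables. By induction there are no jumps. So the only residue of the
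integrand that we take is at one simple pole in one variable, see
Proposition \ref{wall}.

The zero conditions also come more easily. Those involving $C$ follow
from the quadratic relations alone, and the remaining one is read off
from a single coefficient of the Serre relation, see Lemma \ref{wheel}.

\medskip

Several ingredients are known, although we prove all of them here. The
functions $\zeta$ and $\Delta$ below and the zero conditions are, up to
normalization, those of \cite[Section 4.8 and Appendix A]{FJMV}.
Replacing Serre relations by such ``wheel conditions'' is an idea of
Feigin and Odesskii, see \cite{NSS} for an account, and stating them as
divisibility is customary for integral forms of shuffle algebras, see
\cite{N}. The theta function identity is due to Ruijsenaars \cite{R},
see also \cite{FO}, \cite{FKSW}, and we prove it by the usual Liouville
argument. Induction on wall crossing terms is a familiar method in other
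residue problems, see e.g.\ \cite{ST}. Our contribution is Proposition
\ref{wall} and the short proof of Lemma \ref{wheel}.

\medskip

Section \ref{sec K} recalls the algebra $\cK$ and states the theorem.
Section \ref{sec wheel} treats the wheel conditions, and Section
\ref{sec comm} the commutativity. The last step of the proof, as in
\cite{FJMV}, is analytic continuation in the parameters. Appendix
\ref{app} supplies details of this step which are left implicit there.

\section{Algebra $\cK$}\label{sec K}

The definitions in this section are taken from \cite[Section 4]{FJMV}.

\subsection{Relations}
Let $q_1,q_2,q_3\in\C^\times$ satisfy $q_1q_2q_3=1$, and suppose that
$q_1^iq_2^j\neq1$ for all non-zero $(i,j)\in\Z^2$. Put
\[
g(z,w)=\prod_{s=1}^3(z-q_sw),\qquad
\kappa_r=\prod_{s=1}^3(1-q_s^r),\qquad
\delta(x)=\sum_{k\in\Z}x^k .
\]
The algebra $\cK$ is generated by an invertible central element $C$ and
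the modes of
\[
E(z)=\sum_{k\in\Z}E_kz^{-k},\qquad
K^\pm(z)=\exp\Bigl(\sum_{\pm r>0}H_rz^{-r}\Bigr).
\]
The $H_r$ commute, except that $[H_r,H_{-r}]=-\kappa_r(1+C^{2r})/r$ for
$r>0$. The other relations are
\begin{align}
&g(z,w)K^\pm(z)E(w)+g(w,z)E(w)K^\pm(z)=0,\label{KE}\\
&g(z,w)E(z)E(w)+g(w,z)E(w)E(z)\label{EE}\\
&\qquad=\kappa_1^{-1}\bigl(g(z,w)\delta(C^2z/w)K(z)
 +g(w,z)\delta(C^2w/z)K(w)\bigr),\notag\\
&\Sym_{z_1,z_2,z_3}\frac{z_2}{z_3}[E(z_1),[E(z_2),E(z_3)]]
 =\Sym_{z_1,z_2,z_3}X\,\delta(C^2z_1/z_3)K^-(z_1)E(z_2)K^+(z_3).
 \label{Serre}
\end{align}
Here $K(z)=K^-(z)K^+(C^2z)$, $\Sym$ is symmetrization, and $X$ is a
Laurent series in $z_1/z_2$ and $z_2/z_3$ given in
\cite[Section 4.1]{FJMV}. Our proof works for any such series.

Set $\deg E_k=\deg H_k=k$. A graded module is \emph{admissible} if its
degrees are bounded from above and $C$ is diagonalizable. We may and do
treat $C$ as a scalar. Infinite sums are taken in the completion with
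respect to the left ideals generated by the elements of degree $>k$,
$k\to\infty$. The quotients by these ideals are admissible modules, so
it is enough to prove identities on admissible modules.

A \emph{matrix element} of an operator $A$ on an admissible module is
$\langle A\rangle=v^*(Av)$, where $v$ is a homogeneous vector and $v^*$
is a linear functional supported on one graded component. Up to a
monomial factor, $\langle E(z_1)\cdots E(z_N)\rangle$ is a power series
in $z_2/z_1,\dots,z_N/z_{N-1}$.

\subsection{Integrals of motion}
Let $0<|\mu|<1$. We write
\[
(x_1,\dots,x_r)_\infty=\prod_{i=1}^r\prod_{k\ge0}(1-\mu^kx_i),\qquad
\Theta(x)=(x,\mu/x,\mu)_\infty .
\]
The dressed current and the kernel function are
\[
\Eb(z)=E(z)K^+_\mu(z)^{-1},\quad
K^+_\mu(z)=\prod_{k\ge0}K^+(\mu^{-k}z),\qquad
\omega(x)=\frac{\Theta(x)\Theta(q_2^{-1}x)}{\Theta(q_1x)\Theta(q_3x)} .
\]
For $|q_1|,|q_3|>1$ the integrals of motion are
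\begin{equation}\label{In}
\bI_n=\int_{|z_1|=\dots=|z_n|=1}\Eb(z_1)\cdots\Eb(z_n)
\prod_{i<j}\omega(z_j/z_i)\ \underline{dz},\qquad
\underline{dz}=\prod_j\frac{dz_j}{2\pi\sqrt{-1}\,z_j}.
\end{equation}
The matrix elements of the integrand are understood as meromorphic
functions, see Lemma \ref{wheel}. For other values of $q_1,q_3$, one
defines $\bI_n$ by analytic continuation.

\begin{thm}[{\cite[Section 4.8]{FJMV}}]\label{main}
If $C^2=\mu q_2$, then $[\bI_m,\bI_n]=0$ for all $m,n\ge1$.
\end{thm}

Since $\cK$ is symmetric in $q_1,q_2,q_3$, permuting the parameters in
$\omega$ gives the other two commutative families of \cite{FJMV}, for
$C^2=\mu q_1$ and $C^2=\mu q_3$.

\section{Wheel conditions}\label{sec wheel}

In this section we describe the integrand of \eqref{In}. From now on we
put
\[
a=q_1^{-1},\qquad b=q_3^{-1},\qquad c=C^2=\mu ab,
\]
and, except in the appendix, we assume $|a|,|b|<1$. For integers
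$l\le1$ set
\[
t_l=\mu^lab,\qquad \pi_l(y)=\prod_{s=0}^{l}(y-\mu^sa)(y-\mu^sb).
\]
Thus $t_1=c$, $t_0=q_2$, and $\pi_l=1$ for $l<0$. We say that a Laurent
polynomial $P(z_1,\dots,z_N)$ satisfies the \emph{wheel conditions} if,
for all $l\le1$ and all distinct $i,j,k$,
\begin{equation}\label{W}
P\big|_{z_j=t_lz_i}\quad\text{is divisible by}\quad\pi_l(z_k/z_i).
\end{equation}
Such Laurent polynomials form an ideal. Finally, let
\begin{equation}\label{zeta}
\zeta(x)=x^2(1-x)\frac{(\mu x/a,\ \mu x/b,\ \mu cx)_\infty}
{(ax,\ bx,\ x/c)_\infty}.
\end{equation}

\begin{lem}\label{wheel}
On an admissible module we have
\[
\langle\Eb(z_1)\cdots\Eb(z_N)\rangle
=P(z_1,\dots,z_N)\prod_{i<j}\zeta(z_j/z_i),
\]
where $\zeta$ is expanded at $0$, and $P$ is a symmetric Laurent
polynomial satisfying the wheel conditions.
\end{lem}

\begin{proof}
We start with the undressed current. Put
\[
\hat g(z,w)=(z-cw)(w-cz)g(z,w),\qquad
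Q=\prod_{i<j}\hat g(z_i,z_j)\cdot\langle E(z_1)\cdots E(z_N)\rangle .
\]
The factor $(z-cw)(w-cz)$ kills the right hand side of \eqref{EE}, so
$Q$ is skew-symmetric. The exponents of $z_N$ in $Q$ are bounded from
below, hence so are those of every $z_i$. Being homogeneous, $Q$ is a
Laurent polynomial. We check \eqref{W} for the symmetric Laurent
polynomial $P_0=Q/\prod_{i<j}(z_i-z_j)$.

\medskip

\emph{The case $l=1$.} Let $Y(z,w)=\hat g(z,w)E(z)E(w)=-Y(w,z)$, and
multiply \eqref{EE} by $z-cw$. The second delta function disappears. The
left hand side becomes $Y(z,w)$ times the difference of the two
expansions of $1/(w-cz)$, that is, $-w^{-1}\delta(cz/w)Y(z,w)$. Hence
$Y(z,cz)=\mathrm{const}\cdot z^5K^-(z)K^+(cz)$. Moving $K^+$ to the
right by \eqref{KE}, we find that for $z_2=cz_1$
\begin{align*}
Q=\mathrm{const}\cdot z_1^5&\prod_{k\ge3}\hat g(z_1,z_k)\hat g(z_k,z_2)\\
\times&\prod_{3\le i<j}\hat g(z_i,z_j)\cdot
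\langle K^-(z_1)E(z_3)\cdots E(z_N)K^+(z_2)\rangle .
\end{align*}
Only finitely many modes of $K^\pm$ contribute. So the second line is a
Laurent polynomial, and it is divisible by $\prod_{3\le i<j}(z_i-z_j)$.
In the first line,
\begin{align*}
\hat g(z_1,z_k)&\quad\text{is divisible by}\quad
 (z_k-z_2)(z_k-az_1)(z_k-bz_1),\\
\hat g(z_k,z_2)&\quad\text{is divisible by}\quad
 (z_k-z_1)(z_k-\mu az_1)(z_k-\mu bz_1).
\end{align*}
Since $z_1-z_2=(1-c)z_1$ is invertible, \eqref{W} follows.

\medskip

\emph{The case $l=0$.} We show that $Q$ vanishes for $z_2=az_1$,
$z_3=abz_1$. Together with the same statement with $a$ and $b$
interchanged, this gives \eqref{W}. Taking coefficients in
$z_4,\dots,z_N$, we may assume $N=3$. By homogeneity we may put
$(z_1,z_2,z_3)=(1,ax,abxy)$. Of the eighteen linear factors of
$\prod_{i\ne j}g(z_i,z_j)$, exactly three vanish at $x=y=1$:
\[
z_1-q_1z_2=1-x,\qquad z_2-q_3z_3=z_2(1-y),\qquad
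z_3-q_2z_1=z_3(1-x^{-1}y^{-1}).
\]
Multiply the matrix element of \eqref{Serre} by the other fifteen
factors and by $\prod_{i\ne j}(z_i-cz_j)$. The right hand side becomes
zero. On the left, each of the six orderings of the currents gives a
Laurent polynomial times some of the series
\[
\sum_{k\ge0}x^k,\qquad\sum_{k\ge0}y^k,\qquad\sum_{k\ge0}(xy)^{-k}.
\]
The first series occurs only if $E(z_1)$ stands to the left of $E(z_2)$,
and the second only if $E(z_2)$ stands to the left of $E(z_3)$. So for
large $k$, only the ordering $E(z_1)E(z_2)E(z_3)$ contributes to the
coefficient of $x^ky^k$. Its term is $F(x,y)\sum_{i,j\ge0}x^iy^j$, where
\[
F=\Bigl(\frac{z_2}{z_3}-\frac{z_3}{z_2}-\frac{z_1}{z_2}
+\frac{z_2}{z_1}\Bigr)\,Q\times
\bigl(\text{a Laurent polynomial which is non-zero at $x=y=1$}\bigr).
\]
The coefficient in question is $F(1,1)$, so $F(1,1)=0$. The first factor
of $F$ takes the value $(a-b)(1+q_2^{-1})\ne0$ at this point. Hence $Q$
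vanishes there.

\medskip

\emph{The dressing.} Let $x=w/z$. By \eqref{KE}, moving
$K^+_\mu(z)^{-1}$ to the right of $E(w)$ produces the factor
$\prod_{s=1}^3(q_sx)_\infty/(q_s^{-1}x)_\infty$, and
\[
\frac{z^2w^2(z-w)}{\hat g(z,w)}
\prod_{s=1}^3\frac{(q_sx)_\infty}{(q_s^{-1}x)_\infty}=-c^{-1}\zeta(x).
\]
The vector $\prod_iK^+_\mu(z_i)^{-1}v$ is a symmetric polynomial in the
$z_i^{-1}$. Therefore $P$ is a finite sum of polynomials of the form
$P_0$, multiplied by symmetric Laurent polynomials.
\end{proof}

Set $\Delta(x)=\zeta(x)\omega(x)$. Cancelling the infinite products
gives
\begin{equation}\label{Delta}
\Delta(x)=abc\,\frac{(x,\ 1/x,\ \mu cx,\ \mu c/x)_\infty}
{(ax,\ a/x,\ bx,\ b/x)_\infty}=\Delta(1/x).
\end{equation}
By Lemma \ref{wheel}, the definition \eqref{In} reads
\begin{equation}\label{In2}
\langle\bI_n\rangle=\int_{|z_1|=\dots=|z_n|=1}
P(z_1,\dots,z_n)\prod_{i<j}\Delta(z_j/z_i)\ \underline{dz}.
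\end{equation}

\section{Commutativity}\label{sec comm}

We first prove two statements about scalar functions, valid for all
$0<|a|,|b|,|\mu|<1$. Theorem \ref{main} is deduced in Section
\ref{sec end}.

\subsection{The theta function identity}
Let $h(x)=1/\omega(x)$, so that $\zeta=\Delta h$. From
$\Theta(\mu x)=\Theta(1/x)=-\Theta(x)/x$ we get
\begin{equation}\label{h}
h(\mu x)=h(x),\qquad h(t_l/x)=h(x).
\end{equation}
For $S\subset\{1,\dots,N\}$ put
$h_S=\prod_{i\in S,\,j\notin S}h(z_j/z_i)$.

\begin{lem}[\cite{R}]\label{theta}
If $m+n=N$, then $\sum_{|S|=m}h_S=\sum_{|S|=n}h_S$.
\end{lem}

\begin{proof}
By continuity we may take $a,b,\mu$ generic. We use induction on $N$,
the case $mn=0$ being trivial. The difference $D$ of the two sides is
symmetric and invariant under $z_i\mapsto\mu z_i$. Modulo these shifts,
it has at most simple poles on $z_j=z_i$ and $z_j=abz_i$. The former are
absent by symmetry. A pole on $z_2=abz_1$ occurs in the terms with
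$1\in S$, $2\notin S$. There each $k\ge3$ interacts with $z_1,z_2$
through $h(z_k/z_1)$ or $h(z_2/z_k)$, and these are equal by \eqref{h}.
So the residue is a multiple of the difference for $(m-1,n-1)$, which is
zero. Hence $D$ is a constant.

Put $z_i=a^i$. Since $h(a)=0$, only $S=\{n+1,\dots,N\}$ survives on the
left. It contributes $\prod_{i=1}^m\prod_{j=1}^nh(a^{1-i-j})$, which is
symmetric in $m,n$. Thus $D=0$.
\end{proof}

\subsection{Wall crossing}
Put
\[
\Psi_S=h_S\prod_{i<j}\Delta(z_j/z_i).
\]
In this product, a pair $i\in S$, $j\notin S$ contributes
$\zeta(z_j/z_i)$, and any other pair contributes $\Delta(z_j/z_i)$.

Let $\ve=\max(|a|,|b|,|\mu|)<1$, and let $U\subset\C^\times$ be an open
annulus centered at $0$. Let $\cD_N(U)$ be the set of tuples
$(r,R)=(r_1,\dots,r_N,R_1,\dots,R_N)$ of radii of circles in $U$ such
that
\begin{equation}\label{radii}
r_i\le R_i,\qquad \ve r_i<r_j,\qquad \ve R_i<R_j
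\qquad(1\le i,j\le N).
\end{equation}
Let $T_S$ be the torus on which $|z_i|=R_i$ for $i\in S$ and $|z_j|=r_j$
for $j\notin S$.

On $T_S$, the argument of each $\Delta$ in $\Psi_S$ satisfies
$\ve<|x|<\ve^{-1}$, and $\Delta$ is holomorphic there. The argument of
each $\zeta$ satisfies $|x|=r_j/R_i<\ve^{-1}$, and in this disc $\zeta$
has at most simple poles, at the points $t_l$. Hence $\Psi_S$ is
holomorphic near $T_S$, unless $(r,R)$ lies on one of the \emph{walls}
\[
r_j=|t_l|R_i\qquad(i\ne j,\ l\le1).
\]

\begin{prop}\label{wall}
Let $P(z_1,\dots,z_N)$ be a Laurent polynomial satisfying the wheel
conditions, and let $\varphi$ be a holomorphic function on $U$. For
$m\in\Z$ and $(r,R)\in\cD_N(U)$ off the walls, set
\[
J_m=\sum_{|S|=m}\int_{T_S}P\,\Psi_S\prod_{k=1}^N\varphi(z_k)\
\underline{dz}.
\]
Then $J_m=J_n$ whenever $m+n=N$.
\end{prop}

\begin{proof}
By Cauchy's theorem, $J_m-J_n$ is locally constant off the walls. A
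generic point with $R=r$ lies on no wall. At such a point all the tori
$T_S$ coincide, so $J_m=J_n$ by Lemma \ref{theta}. In logarithmic
coordinates, $\cD_N(U)$ is a convex set with non-empty interior, and the
walls meeting it are finitely many distinct hyperplanes. So it is enough
to show that $J_m-J_n$ does not jump at an interior point lying on
exactly one wall.

We use induction on $N$. For $N\le1$ there are no walls. Otherwise,
renumber the variables so that the wall is $r_2=|t|R_1$, $t=t_l$, and
cross it by varying $r_2$. Only the terms with $1\in S$, $2\notin S$
change. They change by the residue in $z_2$ at $z_2=tz_1$, where
$\zeta(z_2/z_1)$ has at most a simple pole.

Put $z_1=u$, $z_2=tu$. For $k\ge3$ and $y=z_k/u$, the factors of
$\Psi_S$ which join $z_k$ to $z_1,z_2$ are $\zeta(y)\Delta(t/y)$ if
$k\notin S$, and $\Delta(y)\zeta(t/y)$ if $k\in S$. By \eqref{h} these
are the same function $\gamma(y)$. Therefore, up to a constant factor
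independent of $m$, the jump of $J_m$ is
\[
\int_{|u|=R_1}\varphi(u)\varphi(tu)\,J'_{m-1}(u)\,\frac{du}{u},
\]
where, with $S'=S\setminus\{1\}$ running over subsets of
$\{3,\dots,N\}$,
\[
J'_{m-1}(u)=\sum_{|S'|=m-1}\int_{T_{S'}}P(u,tu,z_3,\dots,z_N)\,\Psi_{S'}
\prod_{k\ge3}\varphi(z_k)\gamma(z_k/u)\ \underline{dz}.
\]
Fix $u$. Then $J'_{m-1}(u)$ is the sum $J_{m-1}$ in the variables
$z_3,\dots,z_N$ for the data
\begin{gather*}
P'=\frac{P(u,tu,z_3,\dots,z_N)}{\prod_{k\ge3}\pi_l(z_k/u)},\qquad
\varphi'(z)=\varphi(z)\,\pi_l(z/u)\,\gamma(z/u),\\
U'=\{z\in U\mid \ve|t|<|z/u|<\ve^{-1}\}.
\end{gather*}
We check that these data satisfy the hypotheses of the proposition.

By \eqref{radii} we have $\ve r_2<r_k\le R_k<\ve^{-1}R_1$. So the radii
with $k\ge3$ form a point of $\cD_{N-2}(U')$, and it lies on no wall.

By \eqref{W}, $P'$ is a Laurent polynomial. Its numerator satisfies the
wheel conditions in $z_3,\dots,z_N$. After any substitution
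$z_j=t_{l'}z_i$, its denominator is a product of non-zero polynomials in
one variable each, hence is coprime to $\pi_{l'}(z_k/z_i)$. So $P'$
satisfies the wheel conditions.

Finally, \eqref{zeta} and \eqref{Delta} give
\[
\frac{\gamma(y)}{abc\,y^2(1-y)}=
\frac{(\mu cy,\ t/y,\ \mu ct/y,\ \mu cy/t)_\infty}
{(ay,\ by,\ at/y,\ bt/y)_\infty}\cdot
\frac{(y/t)_\infty}{(y/c)_\infty}\cdot
\frac{(\mu y/a,\ \mu y/b)_\infty}{(\mu^{-l}y/a,\ \mu^{-l}y/b)_\infty}.
\]
The first factor on the right has no poles in $\ve|t|<|y|<\ve^{-1}$.
Neither has the second, whose poles are $\mu^st$ with $1\le s\le1-l$.
The third is a constant multiple of $1/\pi_l(y)$ if $l\ge0$, and is a
polynomial if $l<0$. Hence $\varphi'$ is holomorphic on $U'$.

By induction, $J'_{m-1}(u)=J'_{n-1}(u)$ for every $u$. So $J_m$ and
$J_n$ have the same jump.
\end{proof}

\begin{example}
Let $(m,n)=(1,2)$. Then $J'_0$ and $J'_1$ are the integrals of the same
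function $P'(z_3)\varphi'(z_3)$ over the circles $|z_3|=r_3$ and
$|z_3|=R_3$. They are equal because the wheel conditions remove the
poles between these circles. \qed
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{sec end}
Let $N=m+n$, and let
$\bP_N=\prod_{i<j}\zeta(z_j/z_i)^{-1}\cdot\Eb(z_1)\cdots\Eb(z_N)$ be the
series whose matrix elements are the polynomials $P$ of Lemma
\ref{wheel}. By definition,
\begin{equation}\label{PP}
\langle\bP_m(z_1,\dots,z_m)\,\bP_n(z_{m+1},\dots,z_N)\rangle
=P(z_1,\dots,z_N)\prod_{i\le m<j}\zeta(z_j/z_i).
\end{equation}
Choose $r_1=\dots=r_N=1$ and $R_1=\dots=R_N>|c|^{-1}$. This point of
$\cD_N(\C^\times)$ lies on no wall. The Taylor series of $\zeta$
converges for $|x|<|c|$, so \eqref{PP} converges uniformly on $T_S$ for
$S=\{1,\dots,m\}$. By homogeneity, the common radius in \eqref{In2} is
irrelevant. Integrating term by term, we get
\[
\langle\bI_m\bI_n\rangle=\int_{T_S}P\,\Psi_S\ \underline{dz}.
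\]
As $P$ is symmetric, the same holds for every $S$ with $|S|=m$.
Proposition \ref{wall} with $U=\C^\times$ and $\varphi=1$ now gives
\[
\binom{N}{m}\langle[\bI_m,\bI_n]\rangle=J_m-J_n=0 .
\]
This proves the theorem for all $|q_1|,|q_3|>1$ and all $0<|\mu|<1$. The
identity extends to other values of $q_1,q_3$ by analytic continuation,
see Appendix \ref{app}. \qed

\begin{remark}
The residues in \cite[Appendix A]{FJMV} are taken at $t_0$ and $t_1$,
which are the only poles crossed when $|\mu|<|q_2|$. The argument above
treats all $t_l$ alike. It needs no such inequality, and it allows $\mu$
to be a monomial in $q_1,q_3$.
\end{remark}

\appendix
\section{Analytic continuation}\label{app}

If a module with finite dimensional graded components varies
analytically with the parameters, and $\bI_n$ is continued along this
family from the region $|a|,|b|<1$, then the commutativity persists by
the identity theorem. Here we treat a single admissible module, which
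need not belong to any family.

Call $(a,b,\mu)$ \emph{resonant} if $a^ib^j\mu^k=1$ for some non-zero
$(i,j,k)\in\Z_{\ge0}^3$. The proof of Lemma \ref{wheel} used
$|a|,|b|<1$ only to ensure $c\ne1$, so the lemma holds for non-resonant
parameters. In view of \eqref{In2}, continuing $\bI_n$ means continuing
the scalar integrals
\[
M_\alpha=\int_{|z_1|=\dots=|z_n|=1}z^\alpha\prod_{i<j}\Delta(z_j/z_i)\
\underline{dz}\qquad(\alpha\in\Z^n).
\]

\begin{lem}\label{moments}
Each $M_\alpha$ extends to a meromorphic function of $a,b\in\C^\times$,
$0<|\mu|<1$, which is holomorphic near every non-resonant point.
\end{lem}

\begin{proof}
Fix $L>1$ and let $|a|,|b|<L$, $|\mu|<1-1/L$. The integrand is
$F/\prod_e(1-y_e)$, where $F$ is holomorphic when all $|z_j/z_i|<L^n$,
and the $y_e$ are finitely many monomials $\mu^kaz_j/z_i$,
$\mu^kbz_j/z_i$ with $k\ge0$. Draw an arrow $i\to j$ for each of them.
If $y_1,\dots,y_s$ form an oriented cycle, multiply by
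\[
1=\frac{1}{1-y_1\cdots y_s}\sum_{p=1}^sy_1\cdots y_{p-1}(1-y_p).
\]
The denominator does not depend on $z$ and vanishes only at resonant
points, and each term has one arrow fewer. Repeating this, we are left
with terms without oriented cycles. In such a term, renumber the
variables so that $i<j$ for every arrow $i\to j$. For $|a|,|b|<1$ the
contour can be moved to $|z_i|=L^{-i}$, and the resulting integral is
holomorphic for $|a|,|b|<L$.
\end{proof}

\begin{prop}\label{cont}
For non-resonant parameters, $[\bI_m,\bI_n]=0$ on every admissible
module with $C^2=\mu q_2$.
\end{prop}

\begin{proof}
By \eqref{PP}, $\langle[\bI_m,\bI_n]\rangle=\Lambda(P)$ for a linear
functional $\Lambda$ on Laurent polynomials. Its value on a monomial is
a sum of products of the $M_\alpha$ and of Taylor coefficients of
$\zeta$. The sum is finite, since $M_\alpha=0$ unless
$\sum_i\alpha_i=0$. By Section \ref{sec comm}, for $|a|,|b|<1$ the
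functional $\Lambda$ kills all symmetric Laurent polynomials satisfying
the wheel conditions. We deform $P$ to this region.

Let $\Gamma\subset\C^\times$ be the group generated by $a,b,\mu$. By
non-resonance, the convex hull of these three elements in
$\Gamma\otimes\Q$ does not contain the origin. So some homomorphism
$\nu:\Gamma\to\Z$ is positive on all three. Deform each $x\in\Gamma$ to
$\tau^{\nu(x)}x$. For small $\tau\neq0$ the deformed parameters satisfy
$|a|,|b|<1$. Let $W\subset\C[z_1^{\pm1},\dots,z_N^{\pm1},\tau^{\pm1}]$
be the intersection of the ideals
$\bigl(z_j-t_lz_i,\ \pi_l(z_k/z_i)\bigr)$ with the deformed parameters,
where $l=0,1$ and $i,j,k$ are distinct.

We claim that $P\in W+(\tau-1)$. This can be checked in the local ring
of each point $(z,\tau)=(\xi,1)$. Choose integers $d_i$ such that
$d_j-d_i=\nu(\xi_j/\xi_i)$ whenever $\xi_j/\xi_i\in\Gamma$. The
substitution $z_i\mapsto\tau^{-d_i}z_i$ takes each form $z_j-xz_i$,
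$x\in\Gamma$, which vanishes at $\xi$ to a unit multiple of its
deformation. The forms which do not vanish at $\xi$ are units. Hence
$P(\tau^{-d_1}z_1,\dots,\tau^{-d_N}z_N)$ lies in $W$ locally. It is
congruent to $P$ modulo $\tau-1$, which proves the claim.

Thus $P=P_\tau|_{\tau=1}$ for some $P_\tau\in W$, and we may symmetrize
$P_\tau$. By Lemma \ref{moments}, $\Lambda(P_\tau)$, taken with the
deformed parameters, is meromorphic near $0<|\tau|\le1$ and holomorphic
at $\tau=1$. It vanishes for small $\tau$, hence also at $\tau=1$.
\end{proof}

At resonant parameters the contour can be pinched, and the $M_\alpha$
can have poles. There we read Theorem \ref{main} as an identity between
meromorphic functions of the parameters. It passes to every limit from
non-resonant parameters for which $\bI_m$ and $\bI_n$ converge. We make
no claim about the existence of such limits.

\end{document}
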